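\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\overline{\mathbb{B}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title[Embedding Riemann surfaces with holes and punctures into $\C^2$]
{Embedding Riemann surfaces with infinitely many holes and punctures into $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the punctured spheres, tori and hyperelliptic curves of Kutzschebauch and Poloni, as well as all smooth affine plane curves, still embed properly holomorphically into $\C^2$ after the removal of a prescribed compact set from a large class. This class contains sets with infinitely many holes, sets with uncountably many nondegenerate components, and all Cantor sets of locally positive area that satisfy a mild integrability condition.
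\end{abstract}

\maketitle

\section{Introduction}

It is not known whether every open Riemann surface can be realized as a closed complex submanifold of $\C^2$. This is the one-dimensional case of Forster's conjecture, whose other cases were settled by Eliashberg, Gromov and Sch\"urmann; see \cite[Chapter 9]{For} for the history. Most positive results concern complements of closed sets in a compact Riemann surface $\hat X$, and the methods depend on whether the removed set consists of holes or of points.

For finitely many holes there are the techniques of Wold \cite{Wold} and of Forstneri\v c and Wold \cite{FW}. Majcen \cite{Maj} allowed infinitely many holes under a restriction on their accumulation set. In \cite{FW2013}, Forstneri\v c and Wold embedded all countably connected planar domains with finitely many isolated boundary points. They also embedded all circle domains in which all but finitely many point components are limits of discs. They expected a similar result for tori, and pointed out that their proof, which rests on the He--Schramm uniformization, does not apply directly in higher genus. There, Alarc\'on and Forstneri\v c \cite{AF} obtained almost proper injective immersions.

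Infinitely many isolated punctures were treated by Kutzschebauch and Poloni \cite{KP}, extending a theorem of Sathaye \cite{Sat}. They removed a countable closed set from the sphere, from a torus or from a hyperelliptic curve, together with finitely many smoothly bounded regions. The set may have two accumulation points on the sphere and one on a torus; in the hyperelliptic case it contains a fibre in which all its accumulation points lie. Cantor sets with embeddable complement were found by Orevkov \cite{Ore}, by Di Salvo and Wold \cite{DW} and, in every genus, in \cite{AF}. In these three papers the Cantor set is built along with the embedding, and cannot be prescribed.

Our aim is to add to the theorem of \cite{KP} a prescribed compact set $E$, which may have uncountably many components. A compact connected set is \emph{cellular} if it has a basis of neighbourhoods consisting of discs. (On the sphere, all complementary components of a domain are cellular.) The empty set counts as totally disconnected. We call a cellular component $Q$ of $E$ \emph{wide} in the following two cases.
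\begin{itemize}
\item[(W1)] $Q$ is not a point, and every open disc containing $Q$ contains an arc which meets $Q$ exactly in its two distinct endpoints and encloses, together with $Q$, an open region in which $E$ is totally disconnected.
\item[(W2)] $Q$ is a point $a$ near which $E$ is totally disconnected, and there is a homeomorphism $\chi$ of a punctured disc around $a$ onto an annulus $\{1<|w|<\rho\}$, holomorphic outside $E$, with $|\chi|\to1$ at $a$.
\end{itemize}
Condition (W1) holds for every isolated cellular component other than a point, and for every slit with a free side. By Lemma \ref{log}, the map $\chi$ in (W2) exists if $|z-a|^{-2}$ is integrable on the complement of $E$ near $a$. We say that $E$ is \emph{admissible} if its components are cellular and every nonempty clopen (that is, relatively open and closed) subset of $E$ contains a wide component.

\begin{Thm}\label{main}
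Let $\hat X$ be a compact Riemann surface, $E\subset\hat X$ an admissible compact set and $C\subset \hat X$ a countable closed set. Suppose that $C\cup E\neq\emptyset$ and that $E$ is totally disconnected near each point of $C\cap E$. Then $X=\hat X\setminus(C\cup E)$ admits a proper holomorphic embedding into $\C^2$ in each of the following cases:
\begin{itemize}
\item $\hat X$ is the sphere or a torus, and $C$ has at most two accumulation points;
\item $\hat X$ is hyperelliptic, $C$ contains a fibre of the hyperelliptic map in which all accumulation points of $C$ lie, and $E$ is empty or has positive area;
\item $C$ is finite, $\hat X\setminus C$ is isomorphic to a smooth affine algebraic curve in $\C^2$, and $E$ is empty or has positive area.
\end{itemize}
One may remove in addition finitely many disjoint, closed, smoothly bounded regions which miss $E$ and whose boundaries miss $C$, as long as the remaining surface is connected. If at least one region is removed, no condition on the area of $E$ is needed.
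\end{Thm}

For $E=\emptyset$ this contains the main theorem of \cite{KP}, with a second accumulation point allowed on tori. It also contains the result of \cite{FW2013} on countably connected domains, and extends it to tori, to infinitely many punctures and to curves of higher genus (Corollary \ref{countable}). It does not contain their result on uncountably connected circle domains. Finally, it applies to explicit uncountably connected domains, such as the complement of a Cantor set of parallel slits, or of the square of the Smith--Volterra--Cantor set (Corollaries \ref{slits} and \ref{cantor}). The general embedding problem remains open; see Remark \ref{open}.

Pushing the boundary to infinity by automorphisms corrected by shears is the method of \cite{Wold}, which builds on \cite{BF}. Clustering components into finitely many discs comes from \cite{FW2013}, and we create punctures as in \cite{KP}. That a conformal map can open a point of a Cantor set to a circle is known from an example of Gehring and Martio \cite{GM}. We add two ingredients. One is a coordinate function on $\C^2$ which is large on all boundary curves, and which splits the rest of the boundary into two manageable parts. The other replaces uniformization: at each step we open only finitely many components, and a quasiconformal correction keeps $\hat X$ unchanged.

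\section{Proofs}

Smooth means $\mathcal C^\infty$, and $\BB_r$ is the closed ball of radius $r$ in $\C^2$. A closed set $Z\subset\C^2$ \emph{can be expelled relative to} a compact set $K$ if, for all $\epsilon,r>0$, there is an automorphism $\Psi$ of $\C^2$ with $|\Psi-\id|<\epsilon$ on $K$ and $\Psi(Z)\cap\BB_r=\emptyset$. We use the Anders\'en--Lempert theorem in the following form (\cite{FR}, \cite[Theorem 4.12.1]{For}).

\begin{Thm}\label{AL}
Let $\Psi_t$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps from a neighbourhood of a compact set $K\subset\C^2$ into $\C^2$. If $\Psi_0=\id$ and every $\Psi_t(K)$ is polynomially convex, then $\Psi_1$ is a uniform limit on $K$ of automorphisms of $\C^2$.
\end{Thm}

We also need two topological facts.

(T1) \emph{Let $T$ be a compact subset of an open Riemann surface and $O$ an open set. If each component of $T$ lies in an open disc contained in $O$, then $T$ lies in the interior of a finite union of disjoint closed discs in $O$.} Indeed, each component has a basis of clopen neighbourhoods in $T$. So $T$ is a finite disjoint union of compact sets, each lying in a disc in $O$. Enlarge them to disjoint smoothly bounded compact sets in these discs, and fill in the holes of their components. The resulting closed discs have disjoint boundaries, hence are disjoint or nested, and we keep the maximal ones. The same argument shows that a cellular component of a compact set is surrounded by arbitrarily close Jordan curves missing that set.

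(T2) \emph{A holomorphic function maps compact totally disconnected sets to totally disconnected sets.} If the function is nonconstant, it is locally injective off a discrete set. The image is then a countable union of compact zero-dimensional sets, hence zero-dimensional. Note also that a compact totally disconnected subset of a closed annulus in $\C$ is missed by some Jordan curve in the open annulus separating its boundary circles: cover the set by small disjoint discs and go around them.

By a \emph{curve} we mean a proper holomorphic map $G\colon\Sigma\to\C^2$ of a connected open Riemann surface which is injective outside a discrete set. Thus $G$ is the normalization of its image. A compact subset of $\Sigma$ is \emph{Runge} if its complement has no relatively compact component. If $K$ is polynomially convex, then $G^{-1}(K)$ is Runge by the maximum principle. The first lemma is well known.

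\begin{Lem}\label{hull}
Let $G\colon\Sigma\to\C^2$ be a curve, $K$ a polynomially convex compact set and $T\supset G^{-1}(K)$ a compact Runge set. Then $K\cup G(T)$ is polynomially convex.
\end{Lem}

\begin{proof}
Put $\Gamma=G(\Sigma)$. For $p\notin K\cup\Gamma$, take entire functions $f,g$ with $f(p)=g(p)=1$, $f|_\Gamma=0$ and $|g|<1$ on $K$. The functions $fg^n$ show that $p$ is not in the hull of $K\cup G(T)$. So this hull lies in $K\cup\Gamma$. Since $K\cap\Gamma\subset G(T)$, Rossi's local maximum principle shows that its part outside $K$ lies in the hull of $G(T)$.

Now let $p\in\Gamma\setminus G(T)$. By Runge's theorem with jet interpolation, there is a holomorphic function on $\Sigma$ which is small on $T$, equals $1$ to high order on $G^{-1}(p)$, and vanishes to high order over all other singular points of $\Gamma$. It descends to $\Gamma$ and extends to $\C^2$. Hence $G(T)$ is polynomially convex.
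\end{proof}

\begin{Lem}\label{discs}
Let $G$ and $K$ be as above, and let $O\subset\Sigma\setminus G^{-1}(K)$ be an open set on which $G$ is an injective immersion. Let $T\subset O$ be a compact set each of whose components lies in an open disc in $O$.
\begin{enumerate}
\item There is a compact set $T'$ with $T\subset T'\subset O$ such that $K\cup G(T')$ is polynomially convex.
\item For every nonempty open set $V\subset\C^2\setminus K$, there are automorphisms, arbitrarily close to the identity on $K$, which map $G(T)$ into $V$.
\end{enumerate}
\end{Lem}

\begin{proof}
By (T1), $T$ lies in a union $T'$ of disjoint closed discs in $O$, and we may assume that each is $\{|\zeta|\le1\}$ in a local coordinate. Adding to a Runge set finitely many disjoint closed discs in its complement leaves it Runge. So Lemma \ref{hull} gives (1), also for concentric smaller discs.

Move the images of the centres into $V$ along disjoint paths in the connected set $\C^2\setminus K$. Theorem \ref{AL} gives an automorphism $\Psi$, close to the identity on $K$, which maps these points, and hence neighbourhoods of them, into $V$. Near the image of each disc there are holomorphic coordinates $(\zeta,w)$ in which it is $\{|\zeta|\le 1,\ w=0\}$. Apply Theorem \ref{AL} to the isotopy which is the identity near $K$ and $(\zeta,w)\mapsto(t\zeta,tw)$ near these discs, with $t$ decreasing from $1$ to a small positive number. Composing the result with $\Psi$ gives (2).
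\end{proof}

The next lemma is a version of Wold's shear for closed curves.

\begin{Lem}\label{shear}
Let $\gamma\subset\C^2$ be a finite union of disjoint smooth closed curves on which $z_1$ is an immersion with finitely many multiple points. Let $L$ be a polynomially convex compact set, let $0<r<R$, and suppose that $\gamma\cap L\cap\{|z_1|\le R\}=\emptyset$. Then there are polynomials $g$, arbitrarily small on $\{|\zeta|\le r\}$, such that the shear $(z_1,z_2+g(z_1))$ maps $\gamma$ into $\C^2\setminus L$.
\end{Lem}

\begin{proof}
By Sard's theorem we can choose $r<t_0<t_1<t_2<t_3<R$ such that the part of $\gamma$ over $\{t_0\le|\zeta|\le t_3\}$ consists of arcs
$$t\mapsto\big(te^{i\theta_k(t)},w_k(t)\big),\qquad k=1,\dots,m,$$
with disjoint projections $c_k$. Let $b$ bound all $|\theta_k'|$. Choose $\Lambda>0$ such that $\gamma+(0,w)$ misses $L$ whenever $|w|\ge\Lambda$. Then fix $H$ so large that $\delta=(\Lambda+1)/H$ satisfies $\delta\le1/2$ and $4m(bt_3+1)\delta<2\pi$.

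Define a continuous function $g_0$ on $\{|\zeta|\le t_0\}\cup\bigcup c_k$ as follows. It is $0$ on the disc. The vertical slice of $L$ over the initial point of $c_k$ has connected complement, so we can join $w_k(t_0)$ to $w_k(t_0)+H$ outside this slice. We let $w_k(t_0)+g_0$ run through this path on a very short initial piece of $c_k$, and put $g_0=H$ on the rest. Then the shear given by $g_0$ maps $\gamma\cap\{|z_1|\le t_3\}$ into $\C^2\setminus L$. By Mergelyan's theorem there is a polynomial $g_1$ with the same property, which is arbitrarily close to $g_0$, and in particular within distance $1$.

Put $g=g_1+e^{i\alpha}(\zeta/t_2)^n$ with $\alpha\in\R$. For large $n$, the second term is negligible on $\{|\zeta|\le t_1\}$, and $|g|\ge\Lambda$ on $z_1(\gamma)\cap\{|\zeta|\ge t_3\}$. It remains to achieve $|g|\ge\Lambda$ on the arcs $c_k$ for $t\ge t_1$. If this fails at $\zeta=te^{i\theta_k(t)}$, then
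$$\big|1+H^{-1}e^{i\alpha}(\zeta/t_2)^n\big|\le\delta .$$
This confines $t$ to an interval of length at most $4t_3\delta/n$, independent of $\alpha$. It also forces $\alpha+n\theta_k(t)$ to be within $2\delta$ of $\pi$ modulo $2\pi$. So the bad values of $\alpha\in[0,2\pi]$ have measure at most $4m(bt_3+1)\delta<2\pi$, and we choose another value.
\end{proof}

The hypothesis on $z_1|_\gamma$ can be achieved by an arbitrarily small linear change of coordinates. Indeed, the complex direction of secants and tangents defines a smooth map $\gamma\times\gamma\to\PP^1$. It suffices that the kernel of $z_1$ be a regular value which is not taken on the diagonal.

\begin{Lem}\label{cut}
Let $(\xi,\eta)$ be an automorphism of $\C^2$, $Z\subset\C^2$ a closed set on which $\xi$ is proper, and $K$ a compact set. Let $J\subset\C\setminus\xi(Z)$ be a Jordan curve with $\xi(K)$ in its interior. If the part $Z_0$ of $Z$ lying over the interior of $J$ can be expelled relative to $K$, then so can $Z$.
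\end{Lem}

\begin{proof}
Let $\Psi$ be close to the identity on $K$, with $L=\Psi^{-1}(\BB_r)$ disjoint from $Z_0$. The sets $Z_0$ and $Z_1=(Z\setminus Z_0)\cap\xi^{-1}(\xi(L))$ are compact. By Hilbert's lemniscate theorem there is a polynomial $g$ with $|g|<1$ on $J$ and $|g|>1$ on $\xi(Z_1)$. Let $s_n$ be the automorphism $(\xi,\eta)\mapsto(\xi,\eta+g(\xi)^n)$. It tends to the identity on $K\cup Z_0$, and maps $Z_1$ off $L$ for large $n$. As it preserves $\xi$, it then maps all of $Z$ off $L$. So $\Psi\circ s_n$ is the required automorphism.
\end{proof}

\begin{Prop}\label{push}
Let $G\colon\Sigma\to\C^2$ be a curve and $K$ a polynomially convex compact set. Let $Z\subset\Sigma\setminus G^{-1}(K)$ be closed in $\Sigma$, and suppose that $G$ is injective on $Z$ and immersive at its points. Assume that:
\begin{itemize}
\item[(a)] finitely many components of $Z$ are smooth closed curves, with union $\sigma$, and all other components are cellular;
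\item[(b)] each of these curves has a point near which $Z\setminus\sigma$ is totally disconnected;
\item[(c)] $z_1\circ G$ is proper on $Z$, and $Z$ is totally disconnected outside a compact set.
\end{itemize}
Then $G(Z)$ can be expelled relative to $K$.
\end{Prop}

\begin{proof}
By (c) and (T2), there are Jordan curves missing $z_1(G(Z))$ and surrounding any given disc. So Lemma \ref{cut} reduces us to the case where $Z$ is compact. Then $G$ is an injective immersion on a neighbourhood $O\subset\Sigma\setminus G^{-1}(K)$ of $Z$. By (a), Lemma \ref{discs} applies to each compact subset of $Z$ which contains none of the curves of $\sigma$ entirely. Let $p_k$ be the points given by (b), with neighbourhoods $U_k$ in which $Z\setminus\sigma$ is totally disconnected, and put $A=Z\setminus\bigcup U_k$.

We claim that there is an automorphism $(\xi,\eta)$ of $\C^2$ with
\begin{equation}\label{coord}
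|\xi|<1\ \text{ on } K,\qquad |\xi|>2\ \text{ on } G(A\cup\sigma).
\end{equation}
To prove this we may replace $G$ and $K$ by $\Psi\circ G$ and $\Psi(K)$, for any automorphism $\Psi$. Lemma \ref{discs}(1), applied in $O$ minus the points $p_k$, gives a polynomially convex set containing $K\cup G(A)$ and none of the points $G(p_k)$. Applying Lemma \ref{discs}(2) relative to this set, we move these points far away. Thus we may assume that, for some $r<R$,
$$K\cup G(A)\subset\{|z_1|<r\},\qquad |z_1(G(p_k))|>R\ \text{ for all } k.$$
After a small linear change and a dilation, we may also assume that $z_1$ is an immersion with finitely many multiple points on $G(\sigma)$, and that $K$ lies in the open unit ball.

Let $V$ be the open ball of radius $1$ around $(0,10)$. The part of $A\cup\sigma$ where $|z_1\circ G|\le R$ contains no $p_k$. By Lemma \ref{discs}(2), an automorphism $\Psi_1$ close to the identity on $K$ maps its image into $V$. Lemma \ref{shear} with $L=\Psi_1^{-1}(\BB_5)$ gives a shear $s$, close to the identity on $K\cup G(A)$, which maps $G(\sigma)$ off $L$. After applying $\Psi_1\circ s$ we have
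$$K\subset\{|z|<1\},\qquad G(A)\subset V,\qquad G(\sigma)\cap\BB_5=\emptyset .$$
These conditions are open, so we can again make $z_1$ generic on $G(\sigma)$. Apply Lemma \ref{shear} once more, with $r=1$, $R=3$ and $L=\{|z_1|\le R',\ |z_2|\le2\}$, where $R'$ bounds $|z_1|$ on $G(\sigma)$. If $g$ is small enough on the unit disc, then $\xi=z_2+g(z_1)$ and $\eta=z_1$ satisfy \eqref{coord}.

By \eqref{coord}, the compact set $Z\cap\{|\xi\circ G|\le2\}$ lies in $\bigcup U_k\setminus\sigma$, so it is totally disconnected. By (T2), some Jordan curve in $\{1<|\zeta|<2\}$ surrounds the unit disc and misses $\xi(G(Z))$. The part of $G(Z)$ over its interior can be expelled by Lemma \ref{discs}(2), and Lemma \ref{cut} finishes the proof.
\end{proof}

We now describe the objects on which the induction runs. Fix a nonconstant meromorphic function $x$ on $\hat X$, and put $F=x^{-1}(\infty)$ and $Y=\hat X\setminus F$. There are two cases. In case I, $x$ has degree two, so that $Y=\{y^2=h(x)\}$ for a polynomial $h$ with simple roots. In case II the degree is arbitrary, but there will be no punctures in $Y$. A \emph{configuration} is a quadruple $(S,D,P,u)$ with the following properties.
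\begin{itemize}
\item[(C1)] $S\subset\hat X$ is a compact set of positive area. The set $D$ is a finite union of components of $S$, called \emph{holes}, which are smoothly bounded closed regions. All other components of $S$ are cellular. Every nonempty clopen subset of $S$ contains a hole or a wide component.
\item[(C2)] Each curve of $\partial D$ has a point near which $S\setminus D$ is totally disconnected. Moreover $F\cap\partial D=\emptyset$, and $S\setminus D$ is totally disconnected near $F$.
\item[(C3)] $P\subset Y\setminus S$ is closed and discrete in $Y$. In case II it is empty.
\item[(C4)] $u$ is meromorphic on $Y$ (on $\hat X$ in case II) and separates the points of some unramified fibre of $x$. Its poles in $Y\setminus\mathring D$ are exactly the points of $P$, and $G=(x,u)$ is an injective immersion on $Y\setminus(\mathring D\cup P)$.
\end{itemize}
To a configuration we attach
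$$\Sigma=Y\setminus u^{-1}(\infty),\qquad X=Y\setminus(S\cup P),\qquad Z=(Y\cap S)\setminus\mathring D .$$
Then $\Sigma$ is the disjoint union of $Z$ and the open sets $X$ and $\Sigma\cap\mathring D$. The map $G\colon\Sigma\to\C^2$ is a curve, and $Z$ satisfies (a), (b) and (c) of Proposition \ref{push} with $\sigma=\partial D$. Since $x$ is proper on $Y$ and $\partial D$ is compact, (C4) remains true if $D$ is slightly shrunk.

The next lemma is the construction of \cite{KP}, with approximation added. We allow $R<0$, in which case there is nothing to approximate.

\begin{Lem}\label{punct}
In case I, let $u$ be a meromorphic function on $Y$ which is not a function of $x$ alone, and let $P'\subset\{|x|>R\}$ be closed and discrete in $Y$. Then there are meromorphic functions $a$ and $c$ on $\C$, arbitrarily close to $1$ and $0$ on $\{|\zeta|\le R\}$, with the following property. Over $\{|x|>R\}$, the function $u'=a(x)u+c(x)$ has pole set $P'$, and $(x,u')$ is an injective immersion off $P'$.
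\end{Lem}

\begin{proof}
Write $u=\alpha(x)y+\beta(x)$ with $\alpha\not\equiv0$. By the theorems of Weierstrass and Runge, choose $a$ close to $1$ on the disc such that, outside the disc, $\alpha'=a\alpha$ has no zeros and has simple poles exactly at $x(P')$. By the theorems of Mittag-Leffler and Runge, choose $c$ small on the disc such that $\beta'=a\beta+c$ has the following poles outside the disc. If the fibre over a point of $x(P')$ contains a point $p\notin P'$, then $\beta'$ has there the principal part of $-y(p)\alpha'$; elsewhere it is holomorphic.

Over $\{|x|>R\}$, the function $u'=\alpha'(x)y+\beta'(x)$ then has pole set $P'$. On the fibres which miss $P'$, the map $(x,u')$ is the image of the embedding $(x,y)$ under a fibrewise affine isomorphism. Each of the other fibres contains at most one point outside $P'$, and $x$ is unramified at this point.
\end{proof}

\begin{Lem}\label{pole}
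Let $(S,D,P,u)$ be a configuration, $K$ a polynomially convex compact set, and $W\subset\Sigma\cap\mathring D$ a nonempty open set with $G(W)\cap K=\emptyset$. Then there are a closed disc $U\subset W$, a point $p\in\mathring U$ and, for all small $\epsilon>0$, configurations $(S,D,P,u_\epsilon)$ such that:
\begin{enumerate}
\item $u_\epsilon$ has a pole at $p$, and $u_\epsilon\to u$ locally uniformly on $Y\setminus\{p\}$ in the spherical metric;
\item the preimage of $K$ under $(x,u_\epsilon)$ misses $\partial U$ and an arc in $U$ from $\partial U$ to $p$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $p\in W$ such that the fibre of $x$ through $p$ is unramified and $u$ takes distinct finite values on it. We put $u_\epsilon=u+\epsilon q$, where $q$ is as follows.

In case I, let $p^*$ be the other point of the fibre and $q=(u-u(p^*))/(x-x(p))$. Then $u_\epsilon$ is obtained from $u$ by a fibrewise affine map, which is invertible except over $x(p)$ and $x(p)-\epsilon$. These two fibres are unramified, and each has at most one point outside $\mathring D$. So (C4) persists.

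In case II, the discriminant of $u$ over $\C(x)$ is a nonzero rational function. Hence there are $R$ and $n$ such that, over $\{|x|\ge R\}$, the function $x$ is unramified and the branches of $u$ differ by at least $|x|^{-n}$. By the Riemann--Roch theorem, there is a nonconstant meromorphic function $q$ on $\hat X$ whose only pole is $p$ and which is $O(|x|^{-n})$ near $F$. For small $\epsilon$, (C4) then persists over $\{|x|\ge R\}$. It persists on the compact set $\{|x|\le R\}\setminus\mathring D$ by the stability of embeddings.

In both cases (1) holds. The slice of $K$ over $x(p)$ has connected complement. So there is a set $\Lambda\subset\C$, consisting of a closed disc around $0$ and an arc from this disc to $\infty$, such that $G(p)+(0,w)\notin K$ for all $w\in\Lambda$. The same holds for all points of a small disc $U$ around $p$. We choose $U$ round in a coordinate $\tau$ in which $q=\tau^{-m}$. For small $\epsilon$, the set $\{\tau\in U:\epsilon\tau^{-m}\in\Lambda\}$ contains $\partial U$ and an arc from $\partial U$ to $p$. This gives (2).
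\end{proof}

Next we turn a wide component into a hole, without changing $\hat X$ or the conformal type of the complement. We use the following standard facts \cite[Chapter 6]{Hub}. Let $N\subset\hat X$ be a finite set of at least four points. The projection from the unit ball of $L^\infty$ Beltrami coefficients to the Teichm\"uller space of $(\hat X,N)$ is holomorphic. Its derivative at $0$ is the pairing with the integrable holomorphic quadratic differentials on $\hat X\setminus N$. A coefficient has the same image as $0$ exactly if it belongs to a quasiconformal homeomorphism of $\hat X$ which fixes $N$ and is homotopic to the identity relative to $N$.

\begin{Lem}\label{opening}
Let $S$ and $D$ satisfy {\rm (C1)} and {\rm (C2)}, let $Q\subset S\setminus D$ be a wide component, and let $N\subset\hat X\setminus Q$ be a finite set containing $F$. Then there are closed discs $\Delta_n$ and homeomorphisms $\phi_n\colon\hat X\setminus Q\to\hat X\setminus\Delta_n$, holomorphic outside $S$, which fix $N$ pointwise and tend to the identity locally uniformly. Moreover
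$$S'=\phi_n(S\setminus Q)\cup\Delta_n\qquad\text{and}\qquad D'=\phi_n(D)\cup\Delta_n$$
satisfy {\rm (C1)} and {\rm (C2)}.
\end{Lem}

\begin{proof}
Enlarge $N$ so that it has at least four points and only the identity of $\hat X$ fixes it pointwise. If $S\setminus Q$ has positive area, choose a compact set $B\subset S\setminus(Q\cup\partial D)$ of positive area; otherwise put $B=Q$. Let $U$ be a coordinate disc around $Q$ which misses $D$, $N$ and $B\setminus Q$. We regard $U$ as a subset of $\C$.

We first construct homeomorphisms $\psi_n$ of $\C\setminus Q$ onto the complements of smoothly bounded closed discs $\Delta_n^0$. They will be holomorphic on $U\setminus S$ and tend to the identity locally uniformly.

In case (W1), let $\chi\colon\C\setminus Q\to\{|w|>1\}$ be a Riemann map fixing $\infty$, and put
$$\psi_n=\chi^{-1}\circ\big((1+1/n)\chi\big).$$
Then $Q$ lies in the interior of $\Delta_n^0$. The arc in (W1) is mapped by $\chi$ to a cross-cut with distinct endpoints on the unit circle \cite[Chapter 2]{Pom}. Hence the image of $S\cap U\setminus Q$ under $\psi_n$ is totally disconnected near some point of $\partial\Delta_n^0$.

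In case (W2), choose Jordan curves $\ell_n\subset U\setminus S$ surrounding $Q$ and shrinking to it. Give $\C\setminus Q$ the standard complex structure outside $\ell_n$, and the structure pulled back by $\chi$ inside $\ell_n$. The two agree near $\ell_n$. The resulting surface is biholomorphic to the complement in $\C$ of a closed round disc $\Delta^0_n$ of positive radius, by a map $\psi_n=z+O(1/z)$. As $\psi_n$ is univalent outside $\ell_n$, the area theorem gives $\psi_n\to\id$. Here the image of $S\cap U\setminus Q$ is totally disconnected near the whole circle $\partial\Delta_n^0$.

Fix a thin closed annulus $A\subset U\setminus S$ surrounding $Q$. With a cut-off function on $A$, glue $\psi_n$ on the inner side of $A$ to the identity on the outer side. For large $n$ we get homeomorphisms $\tilde\psi_n\colon\hat X\setminus Q\to\hat X\setminus\Delta_n^0$, holomorphic off $S\cup A$. Let $\nu_n$ be the Beltrami coefficient of $\tilde\psi_n^{-1}$ on $\tilde\psi_n(A)$, extended by zero. Then $\|\nu_n\|_\infty\to0$.

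A nonzero holomorphic quadratic differential cannot vanish almost everywhere on $B$. So the projection to Teichm\"uller space, restricted to coefficients supported in $B$, is a submersion at $0$. By the implicit function theorem there are coefficients $\mu_n\to0$, supported in $B$, such that $\nu_n+\mu_n$ has the same image as $0$. Let $\omega_n$ be the corresponding homeomorphisms of $\hat X$, which fix $N$. Their dilatations tend to $1$, so $\omega_n\to\id$ uniformly. Put
$$\phi_n=\omega_n\circ\tilde\psi_n,\qquad \Delta_n=\omega_n(\Delta_n^0).$$
The set $B$ misses $\tilde\psi_n(\hat X\setminus S)$, so $\phi_n$ is holomorphic outside $S$ by the choice of $\nu_n$. Also $\omega_n$ is holomorphic near $\partial D\cup\partial\Delta_n^0$, so the boundary curves stay smooth. The components of $S$ and $S'$ correspond to each other, and so do their clopen subsets. The remaining conditions in (C1) and (C2), including (W1) and (W2), are preserved by homeomorphisms which are holomorphic outside $S$.
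\end{proof}

We can now carry out the inductive step. Suppose that we have a configuration and an automorphism $\Phi$ with
\begin{equation}\label{out}
\Phi(G(Z))\cap\BB_r=\emptyset .
\end{equation}
Then $f=\Phi\circ G|_X$ is an injective immersion, and $f^{-1}(\BB_r)$ is compact in $X$.

\begin{Prop}\label{step}
In this situation, let $r\ge1$ and $\epsilon>0$, and let $M\subset X$ be a compact set containing $f^{-1}(\BB_r)$ in its interior. Then there are a configuration $(S',D',P',u')$, a biholomorphism $\phi\colon X\to X'$ and an automorphism $\Phi'$ such that $\Phi'(G'(Z'))\cap\BB_{r+1}=\emptyset$, and such that $f'=\Phi'\circ G'\circ\phi$ satisfies
$$|f'-f|<\epsilon\ \text{ on } M,\qquad |f'|>r-1\ \text{ on } X\setminus M .$$
\end{Prop}

\begin{proof}
Put $K=\Phi^{-1}(\BB_r)$. Choose a smoothly bounded compact set $M^+\subset\Sigma\setminus Z$ containing $M\cup G^{-1}(K)$ in its interior. Choose an open neighbourhood $O$ of $G^{-1}(K)$ which is relatively compact in $\mathring M^+\cap(\mathring M\cup\mathring D)$. Finally, choose $R$ with $|z_1|<R$ on $K\cup G(M^+)$.

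\emph{Step 1: new holes.} The set $\hat X\setminus M^+$ has finitely many components. If such a component $W$ meets $Z$ but not $F\cup\partial D$, then $W\cap S$ is a nonempty clopen subset of $S$ disjoint from $D$. So it contains a wide component. Apply Lemma \ref{opening} successively to one wide component in each such $W$, with $N=F\cup(P\cap\{|x|\le R\})$. Let $\phi$ be the composite map, let $S'$ and $D'$ be the resulting sets, and put $P'=\phi(P)$. If the approximations are close enough, then:
\begin{itemize}
\item[(i)] $\phi(M)\subset M^+$ and $O\subset\phi(M)\cup\mathring D'$;
\item[(ii)] $Z'\cap M^+=\emptyset$, and every component of $\hat X\setminus M^+$ which meets $Z'$ also meets $F$ or $\mathring D'$;
\item[(iii)] $P'$ agrees with $P$ over $\{|x|\le R\}$, and $D'$ contains a slightly shrunk copy of $D$ for which (C4) still holds.
\end{itemize}

\emph{Step 2: new poles.} In case II, (iii) shows that $(S',D',P',u)$ is a configuration. In case I we obtain a configuration by applying Lemma \ref{punct} to $u$ and $P'\cap\{|x|>R\}$. Next, apply Lemma \ref{pole} successively, once in each component $W$ of $\hat X\setminus M^+$ which meets $Z'$ but not $F$. This is possible by (ii). It gives closed discs $U_W\subset W\cap\mathring D'$ and a configuration $(S',D',P',u')$. If the approximations are close enough, then $|\Phi\circ G'\circ\phi-f|<\epsilon/2$ on $M$, and
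\begin{equation}\label{pre}
G'^{-1}(K)\subset O\cup\bigcup_W U_W .
\end{equation}
Moreover, $G'^{-1}(K)$ misses each $\partial U_W$ and an arc joining it to a pole of $u'$. (This property survives the later perturbations, since they are small in the spherical metric.) From \eqref{pre}, (i) and (ii) we get
\begin{equation}\label{miss}
G'(Z')\cap K=\emptyset,\qquad G'(\phi(X\setminus M))\cap K=\emptyset .
\end{equation}

\emph{Step 3: the hull.} Let $T=G'^{-1}(K)\cup\phi(M)$, and let $\widetilde T$ be the union of $T$ with the relatively compact components of $\Sigma'\setminus T$. We claim that these components lie in $X'$.

A point of $Z'$ lies in a component $W$ of $\hat X\setminus M^+$. Within $\Sigma'\setminus T$ it can be joined to a point of $F$, if $W$ meets $F$, and otherwise to the pole in $U_W$. So a relatively compact component $V$ of $\Sigma'\setminus T$ misses $Z'$, and therefore lies in $X'$ or in $\mathring D'$. In the second case $\partial V\subset T\cap D'\subset G'^{-1}(K)$. The maximum principle then gives $G'(V)\subset K$, which is absurd. This proves the claim.

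By Lemma \ref{hull}, the set $K'=K\cup G'(\widetilde T)$ is polynomially convex. By the claim it lies in $K\cup G'(X')$. As $G'$ is injective on $X'\cup Z'$, \eqref{miss} shows that $K'$ misses $G'(Z')$.

\emph{Step 4: pushing out.} Proposition \ref{push} gives an automorphism $\Psi$, arbitrarily close to the identity on $K'$, which maps $G'(Z')$ off $\Phi^{-1}(\BB_{r+1})$. Put $\Phi'=\Phi\circ\Psi$. Since $G'(\phi(M))\subset K'$, we get $|f'-f|<\epsilon$ on $M$. The automorphism $\Phi\circ\Psi\circ\Phi^{-1}$ is close to the identity on $\BB_r$. So it maps $\BB_r$ onto a set containing $\BB_{r-1}$, and the complement of $\BB_r$ into the complement of $\BB_{r-1}$. With \eqref{miss}, this gives $|f'|>r-1$ on $X\setminus M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first represent the surface by a configuration. Let $D$ be the union of the additional regions, and let $S=D\cup E$.

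In the hyperelliptic case, let $x$ be the hyperelliptic map, with the given fibre as $F$. Put $P=C\setminus(F\cup S)$, and let $u$ be obtained from $y$ by Lemma \ref{punct} with $R<0$ and $P'=P$. For an affine curve, choose linear coordinates $(x,u)$ on $\C^2$ such that $x$ is proper on the curve. Then $F=C$, and we are in case II.

Now let $\hat X$ be the sphere or a torus. If $E\ne\emptyset$, we first create a hole, at the cost of changing $\hat X$. An isolated point is never wide, so $E$ is infinite. Any accumulation point of $C$ in $E$ is a point component of $E$. Hence some nonempty clopen subset of $E$ avoids these points, and it contains a wide component $Q$. Let $\chi$ be as in the proof of Lemma \ref{opening}. Inside a Jordan curve which closely surrounds $Q$ and misses $S$, pull back the complex structure by $\chi$, and use $\chi$ to glue in the closed unit disc in place of $Q$. This gives a compact surface of the same genus, in which our open surface has a description as before, with one more hole. Let $F$ be the set of accumulation points of $C$. If there are none, let $F$ be an interior point of a hole or, if $S=\emptyset$, a point of $C$. By the Riemann--Roch theorem, $F$ is the pole set of a function $x$ of degree two. We define $P$ and $u$ as in the hyperelliptic case.

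If $S=\emptyset$, then $G$ is already a proper embedding. Otherwise $S$ has positive area, and we have a configuration whose open set $X$ is the surface to be embedded. Choose an affine automorphism $\Phi$ such that $\Phi(G(\Sigma))$ misses $\BB_1$. Then \eqref{out} holds with $r=1$; put $f_1=\Phi\circ G|_X$.

Applying Proposition \ref{step} repeatedly, we obtain injective immersions $f_j\colon X\to\C^2$, an exhaustion of $X$ by compact sets $M_j$ with $M_{j-1}\cup f_j^{-1}(\BB_j)\subset\mathring M_j$, and numbers $\epsilon_j>0$ such that
$$|f_{j+1}-f_j|<\epsilon_j\ \text{ on } M_j,\qquad |f_{j+1}|>j-1\ \text{ on } X\setminus M_j .$$
We take $\epsilon_1<1/2$ and $\epsilon_{j}<\epsilon_{j-1}/2$. We also take $\epsilon_j$ so small that every holomorphic map within $2\epsilon_j$ of $f_j$ on $M_j$ is an injective immersion on $M_{j-1}$. Then the $f_j$ converge to an injective immersion $f\colon X\to\C^2$. Since $|f|>j-2$ on $M_{j+1}\setminus M_j$, it is proper.
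\end{proof}

We finish with some classes of admissible sets.

\begin{Cor}\label{countable}
A compact set without isolated points which has countably many components, all cellular, is admissible.

In particular, let $X$ be a domain in the sphere or in a torus whose complement is nonempty and has countably many components, all cellular. Suppose that the isolated points of the complement have at most two accumulation points, and that these are not in the closure of the union of the nondegenerate components. Then $X$ admits a proper holomorphic embedding into $\C^2$.
\end{Cor}

\begin{proof}
The components of a nonempty clopen subset form a countable compact Hausdorff space. By Baire's theorem one of them is isolated. It is not a point, so it satisfies (W1). This proves the first assertion.

For the second, let $C$ be the closure of the set of isolated points of $\hat X\setminus X$. Near an accumulation point of $C$, the complement of $X$ is countable, so its isolated points are dense in it, and it agrees with $C$. Hence $E=\hat X\setminus(X\cup C)$ is compact and has no isolated points, and Theorem \ref{main} applies.
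\end{proof}

\begin{Cor}\label{slits}
For every nonempty nowhere dense compact set $A\subset\R$, the domain $\PP^1\setminus(A\times[0,1])$ admits a proper holomorphic embedding into $\C^2$.
\end{Cor}

\begin{proof}
A nonempty clopen subset has the form $A'\times[0,1]$ with $A'$ clopen in $A$. The slit over $\max A'$ has a free right side, so it satisfies (W1).
\end{proof}

\begin{Lem}\label{log}
Let $E$ be a compact set which is totally disconnected near $a\in E$. Suppose that $\int_{U\setminus E}|z|^{-2}\,dA<\infty$ for a local coordinate $z$ on a disc $U=\{|z|<1\}$ centred at $a$. Then $\{a\}$ is wide.
\end{Lem}

\begin{proof}
Write $z=e^{-t+i\theta}$. On $U\setminus\{a\}$ consider the measurable metric $\kappa^2dt^2+d\theta^2$, where $\kappa=e^{-t}$ on $E$ and $\kappa=1$ off $E$. Its dilatation is locally bounded. By the measurable Riemann mapping theorem, there is a locally quasiconformal homeomorphism $\chi$ of $U\setminus\{a\}$ onto an annulus $\{\rho_1<|w|<\rho_2\}$, with $0\le\rho_1<\rho_2\le\infty$, which is conformal for this metric. In particular $\chi$ is holomorphic off $E$.

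In this metric every loop around $a$ has length at least $2\pi$, while the total area is at most $2\pi+\int_{U\setminus E}|z|^{-2}dA$. So the family of these loops has finite modulus, that is, $\log(\rho_2/\rho_1)<\infty$. After a dilation and possibly an inversion, $\chi$ is as required in (W2).
\end{proof}

\begin{Cor}\label{cantor}
Let $E\subset\hat X$ be a Cantor set all of whose nonempty clopen subsets have positive area, and suppose that, for a smooth metric on $\hat X$,
\begin{equation}\label{int}
\int_{\hat X\setminus E}\big|\log\dist(z,E)\big|\,dA(z)<\infty .
\end{equation}
Then $E$ is admissible. Consequently:
\begin{enumerate}
\item if $\hat X$ is the sphere or a torus, then $\hat X\setminus(E\cup C)$ admits a proper holomorphic embedding into $\C^2$ for every countable closed set $C$ with at most two accumulation points, in particular for $C=\emptyset$;
\item every compact Riemann surface contains a finite set $C$ such that $\hat X\setminus E$ admits a proper holomorphic embedding into $\C^2$ for all such Cantor sets $E\supset C$.
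\end{enumerate}
\end{Cor}

\begin{proof}
For $z\notin E$ we have
$$\int_E\dist(z,a)^{-2}\,dA(a)\le \mathrm{const}\cdot\big(1+|\log\dist(z,E)|\big).$$
By \eqref{int} and Fubini's theorem, almost every $a\in E$ satisfies the hypothesis of Lemma \ref{log}. So $E$ is admissible, and (1) follows from Theorem \ref{main}.

For (2), take an affine plane model of $\hat X$ on which $x$ is proper. Let $b$ be a nonzero polynomial vanishing at the $x$-coordinates of its singular points. Let $c$ be a polynomial whose graph misses the model over the zeros of $b$. Then $(x,(y-c(x))/b(x))$ maps the complement of a finite set $C\subset\hat X$ isomorphically onto a smooth affine curve, and the third case of Theorem \ref{main} applies.
\end{proof}

For example, Corollary \ref{cantor} applies to $E=A\times A$, where $A\subset[0,1]$ is the Smith--Volterra--Cantor set, obtained by removing $2^{n-1}$ middle intervals of length $4^{-n}$ at the $n$-th step. Here \eqref{int} follows from $\sum n2^{-n}<\infty$.

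\begin{Rem}\label{open}
Each step of the proof opens a boundary component to a smooth curve, and this is impossible for an isolated point. The isolated punctures are therefore governed by Lemma \ref{punct} alone. We cannot embed the complement in the sphere of a general countable closed set with three accumulation points, nor a general finitely punctured surface of higher genus. We also do not know whether \eqref{int} can be dropped from Corollary \ref{cantor}.
\end{Rem}

\end{document}
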